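\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\zero}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

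\begin{document}

\title[An elementary proof of Lam's determinant formula]{An elementary
proof of Lam's determinant formula for arrangements and oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhardt and Mautner recently used hypergeometric periods to compute the
determinant of the bounded block of the inverse Varchenko matrix of a real
affine arrangement, as conjectured by Lam. We give a short proof by linear
algebra. It rests on an Euler characteristic identity for faces and on the
classical count of bounded chambers. The proof holds for all affine oriented
matroids, where the formula was still conjectural. We also obtain the
determinant of the $q$-intersection matrix in this generality, without using
Koszul duality.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Varchenko and $q$-intersection matrices}
Consider an essential arrangement $\C$ of distinct affine hyperplanes
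$H_i\subset\R^r$, indexed by a finite set $E_0$. Let $\cF$ be the set of
chambers and $\cB$ the subset of bounded ones. Two chambers $P,Q$ lie on
opposite sides of the hyperplanes in a set $\Sep(P,Q)\subseteq E_0$, whose
size is denoted by $d(P,Q)$. We attach a variable $b_i$ to each hyperplane
and abbreviate $\prod_{i\in J}b_i$ to $b_J$.

\begin{definition}[\cite{Var}]
The \emph{Varchenko matrix} $V=V_b$ is given by
\[
 V(P,Q)=b_{\Sep(P,Q)},\qquad P,Q\in\cF.
\]
Setting every $b_i$ equal to $q$ gives the matrix $V_q$.
\end{definition}

\begin{definition}[\cite{EM1,EM2}]
The \emph{$q$-intersection matrix} $W_q$ is given by
\[
 W_q(P,Q)=(-q)^{d(P,Q)}\sum_X(q^2-1)^{\dim X},\qquad P,Q\in\cF,
\]
where $X$ ranges over the nonempty bounded faces shared by $P$ and $Q$.
\end{definition}

The principal submatrix of a matrix $A$ on a set $\mathcal S$ of chambers
is written $A^{\mathcal S}$, and $S_q=W_q^{\cB}$. Every principal submatrix
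of $V$ becomes the identity at $b=0$, and is therefore invertible over
$\K=\mathbb Q(b_i\mid i\in E_0)$.

\subsection{Determinant formulas}
Adjoin to $\C$ a hyperplane at infinity with label $0$. This gives a matroid
$M$ of rank $r+1$ on $E=E_0\sqcup\{0\}$. Let $\cL$ be its set of flats, and
let $\cL_0$ consist of the flats through $0$. For $F\in\cL$ put
\[
 w_F=\beta(M^F)\beta(M_F),
\]
where $M^F=M|F$, $M_F=M/F$, and $\beta$ is Crapo's beta invariant.

All these notions make sense for an affine oriented matroid $(\M,0)$, see
Section~\ref{sec:background}. Our main purpose is to give a simple proof of
the following formula.

\begin{theorem}\label{thm:main}
For every essential real affine arrangement, and more generally for every
affine oriented matroid,
\begin{equation}\label{eq:main}
 \det\bigl((V_b^{-1})^{\cB}\bigr)
 =\frac{\displaystyle\prod_{F\in\cL_0\setminus\{E\}}
          (1-b_{E\setminus F}^2)^{w_F}}
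        {\displaystyle\prod_{F\in\cL\setminus(\cL_0\cup\{\varnothing\})}
          (1-b_F^2)^{w_F}}.
\end{equation}
\end{theorem}

This is Lam's conjecture \cite[Conjecture 8.10]{Lam}, in the normalization
of Eberhardt and Mautner, who proved it for real arrangements \cite{EM2}.
Their argument passes through twisted homology and cohomology. It uses Lam's
comparison theorems, his determinant formula for the de Rham pairing, the
twisted period relations, and the period determinant of Varchenko,
Loeser--Sabbah and Douai--Terao. They ask for a combinatorial proof that
would also cover oriented matroids \cite[Section 1.4]{EM2}.

The proof below uses none of these results. Beyond the basic properties of
covectors, it quotes only the fact that $\beta$ counts bounded chambers.
Even Varchenko's formula for $\det V$ is not needed.

For the second formula, write $M_0=M/0$ and let $\mu^+$ be the unsigned
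M\"obius number. A flat is \emph{cyclic} if the restriction to it has no
coloops. An arrangement is \emph{normal crossing} if each face of
codimension $s$ lies on exactly $s$ hyperplanes.

\begin{theorem}\label{thm:Sq}
For every normal crossing affine oriented matroid,
\[
 \det S_q=\prod_K
 \left(\frac{1-q^{2|E_0\setminus K|}}{1-q^2}\right)^{
   \beta(M_0/K)\,\mu^+((M_0|K)^*)},
\]
where $K$ ranges over the cyclic flats of $M_0$ other than $E_0$.
\end{theorem}

This formula was conjectured in \cite{EM1}, and its realizable case was
proved in \cite{EM2}.

\subsection{Local inverses of the Varchenko matrix}
For a face $X$, invert the submatrix of $V$ on the chambers around $X$, and
extend the result by zero to an $\cF\times\cF$-matrix $U_X$. It involves
only the variables of the hyperplanes through $X$.

To prove Theorem~\ref{thm:main}, we fix one hyperplane $H_i$ and form two
alternating sums of the $U_X$. One runs over the faces that do not touch
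$H_i$, and the other over the faces at infinity. We then discard the
chambers that touch $H_i$ at infinity. On the remaining chambers neither sum
involves $b_i$, and their products with $V$ are block triangular, with
diagonal blocks of size at most two. These blocks supply exactly the factors
containing $b_i$ in the denominator and numerator of \eqref{eq:main}. Thus
the quotient of the two sides of \eqref{eq:main} is independent of every
variable.

Taking the hyperplane at infinity in place of $H_i$ in the first sum gives
$V^{-1}$ itself.

\begin{theorem}\label{thm:inverse}
For every affine oriented matroid,
\[
 V^{-1}=\sum_{X\text{ bounded}}(-1)^{\dim X}U_X.
\]
In the normal crossing case it follows that $W_q=(1-q^2)^rV_q^{-1}$.
\end{theorem}

The last identity is derived in \cite{EM2} from a Koszul duality theorem.
We neither use nor reprove that duality.

\begin{remark}\label{rem:credit}
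Several ingredients come from work on $\det V$. Denham and Hanlon \cite{DH}
proposed to split off one variable at a time and to sort the chambers by
their largest face in $H_i$. Hochst\"attler and Welker \cite{HW} carried
this out for oriented matroids using poset topology. The first of our two
triangular matrices is the affine form of a factor in their decomposition.
The use of Witt identities to study $V$ and its inverse is due to Aguiar and
Mahajan \cite[Chapters 7 and 8]{AM}; see also Randriamaro \cite{Ran}.

The blocks of our second matrix pair an unbounded chamber with its opposite
in the sense of Yoshinaga \cite{Yos}. Bailet and Yoshinaga \cite{BY} use a
similar triangularity for the Aomoto complex. The additional idea here is
that the two matrices can be restricted to a common set of chambers, on
which comparing them isolates the bounded block of $V^{-1}$.
\end{remark}

\begin{remark}
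Lam expresses $V^{-1}$ as a sum over flags of faces
\cite[Sections 8 and 9]{Lam}. A face decomposition for the sum of the
entries of $V_q^{-1}$ appears in work of Koizumi and Liu \cite{KL}.
\end{remark}

\subsection{Outlook}
The first formula of Theorem~\ref{thm:inverse} requires no genericity. One
may ask whether it is the Euler characteristic of a complex, indexed by the
bounded faces, that computes the Ext algebra of the taut path algebra of
\cite{EM2} from those of the localizations.

\subsection{Structure}
Section~\ref{sec:background} lists the standard facts that we use, and
Section~\ref{sec:lemmas} proves the combinatorial lemmas.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Theorems~\ref{thm:inverse} and~\ref{thm:Sq} follow in Section~\ref{sec:q}.

\section{Arrangements and affine oriented matroids}\label{sec:background}

\subsection{Covectors}
Homogenize the equations of the $H_i$ to linear forms $f_i$ on
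$\R^{r+1}=\R^r\times\R$, and let $f_0$ be the last coordinate. The sign
vectors of $(f_j)_{j\in E}$ form a set $\Sigma\subseteq\{0,+,-\}^E$. Its
elements are called \emph{covectors} or \emph{faces}. More generally,
$\Sigma$ may be the set of covectors of any oriented matroid $\M$ on $E$
whose underlying matroid $M$ is simple of rank $r+1$. The pair $(\M,0)$ is
then an \emph{affine oriented matroid}. Rank and closure refer to $M$.

Let $z(X)$ be the set of zero coordinates of $X$. The composition $X\circ Y$
agrees with $Y$ on $z(X)$ and with $X$ elsewhere. We write $X\le Y$ if
$X\circ Y=Y$. The following standard properties \cite[Chapters 3 and 4]{OM}
are immediate for arrangements.
\begin{enumerate}
\item[(O1)] $\Sigma$ contains $\zero$ and is closed under negation and
composition.
\item[(O2)] If two covectors have opposite signs at $j$ and agree elsewhere,
then replacing that sign by $0$ gives a covector.
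\item[(O3)] The sets $z(X)$, $X\in\Sigma$, are exactly the flats of $M$.
\item[(O4)] For $A\subseteq E$, the restrictions $X|_A$ are the covectors of
an oriented matroid $\M|A$ with underlying matroid $M|A$. For a flat $F$,
the covectors vanishing on $F$ are those of an oriented matroid $\M/F$ with
underlying matroid $M/F$.
\end{enumerate}
We put
\[
 \dim X=r-\rk z(X),\qquad \eps(X)=(-1)^{r+1-\rk z(X)}=-(-1)^{\dim X}.
\]
Thus $\dim\zero=-1$ and $\eps(\zero)=1$. The same formula defines $\eps$ on
the covectors of each $\M|A$, with $r$ unchanged.

\subsection{Chambers and boundedness}
A \emph{tope} is a covector without zeros. For a tope $R$, the sign vector
$R^J$ is $R$ with its signs on $J$ reversed. A covector $X$ is
\emph{feasible} if $X(0)=+$, and the chambers $P\in\cF$ are the feasible
topes.

For $X\in\Sigma$ and $j\in E$, let
\[
 X_j=\text{the largest covector }Y\le X\text{ with }Y(j)=0.
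\]
It is the composition of all such $Y$. For an arrangement, it is the face
in which the closed cone of $X$ meets $\{f_j=0\}$. A covector $X$ is
\emph{bounded} if it is feasible and $X_0=\zero$.

We will apply the count of bounded chambers to minors of $\M$, in the
following form.

\begin{theorem}[Zaslavsky, Las Vergnas]\label{thm:count}
Let $j$ be any element of a loopless oriented matroid with underlying
matroid $N$. Exactly $2\beta(N)$ topes $T$ satisfy $T_j=\zero$.
\end{theorem}

See \cite{Zas,LV} and \cite[Section 4.6]{OM}. The factor $2$ accounts for
the two values of $T(j)$.

\section{Combinatorial lemmas}\label{sec:lemmas}

\subsection{The Witt identity}
For arrangements, the first lemma is the usual computation of the Euler
characteristic of a relatively open cone from a subdivision.

\begin{lemma}\label{lem:euler}
If $A\subseteq E$ and $T$ is a covector of $\M|A$, then
$\sum_{X\in\Sigma,\;X|_A=T}\eps(X)=\eps(T)$.
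\end{lemma}
\begin{proof}
Adding one element at a time, it suffices to sum over the extensions of $T$
to covectors of $\M|(A\cup\{j\})$, for $j\notin A$. If $j\in\cl z(T)$, the
only extension is by $0$, and it has the same value of $\eps$.

Otherwise an extension by $+$ or $-$ contributes $\eps(T)$, and an extension
by $0$ contributes $-\eps(T)$. If both $+$ and $-$ occur, then so does $0$
by (O2). If $0$ occurs, then composing with $\pm Y$, where
$z(Y)=\cl z(T)$, shows that both signs occur. So the set of values at $j$ is
$\{+\}$, $\{-\}$ or $\{+,0,-\}$, and in each case the sum is $\eps(T)$.
\end{proof}

Let $\mathbb Z\Sigma$ be the ring with basis $e_X$, $X\in\Sigma$, product
$e_Xe_Y=e_{X\circ Y}$ and unit $1=e_{\zero}$. For $j\in E$ define
\[
 \omega=\sum_{X\in\Sigma}\eps(X)e_X,\qquad
 \omega_j=\sum_{X(j)=0}\eps(X)e_X.
\]
In the terminology of \cite{AM}, $\omega$ is the Takeuchi element and the
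next lemma is a Witt identity. It is known for arrangements, and we include
a proof that covers oriented matroids.

\begin{lemma}\label{lem:witt}
For every covector $Y$,
\[
 \omega e_Y=\sum_{Z\ge -Y}\eps(Z)e_Z.
\]
\end{lemma}
\begin{proof}
We compare coefficients of $e_Z$. Both vanish unless $z(Z)\subseteq z(Y)$,
so assume this inclusion. Put $J=\{j\mid Y(j)=Z(j)\ne0\}$. Then $Z\ge-Y$ if
and only if $J=\varnothing$.

The covector $T=(-Y)\circ Z$ is obtained from $Z$ by reversing the signs on
$J$. The equation $X\circ Y=Z$ says that $X(j)=T(j)$ for all $j\notin J$ and
$X(j)\ne T(j)$ for all $j\in J$. Inclusion--exclusion and
Lemma~\ref{lem:euler} give
\[
 \sum_{X\circ Y=Z}\eps(X)
 =\sum_{I\subseteq J}(-1)^{|I|}
   \sum_{X=T\text{ on }(E\setminus J)\cup I}\eps(X)
 =\eps(Z)\sum_{I\subseteq J}(-1)^{|I|},
\]
since the restriction of $T$ to $(E\setminus J)\cup I$ has zero set $z(Z)$.
The last sum is $1$ for $J=\varnothing$ and $0$ otherwise.
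\end{proof}

\begin{corollary}\label{cor:triangular}
Let $j\in E$, let $R$ be a tope, and put $F=z(R_j)$. Then
\begin{align}
 \omega\omega_j&=\sum_{X_j=\zero}\eps(X)e_X,\label{eq:far}\\
 \omega_je_R&\in\eps(R_j)\,e_{R^{E\setminus F}}
   +\operatorname{span}\{e_P\mid P\text{ a tope},\ P_j>-R_j\},
   \label{eq:tri1}\\
 \omega\omega_je_R&\in(-1)^{r+1}\eps(R_j)\,e_{R^F}
   +\operatorname{span}\{e_P\mid P\text{ a tope},\ P_j>R_j\}.
   \label{eq:tri2}
\end{align}
\end{corollary}
\begin{proof}
The coefficient of $e_Y$ in Lemma~\ref{lem:witt} shows that
$\sum_{X\le Y}\eps(X)=0$ for $Y\ne\zero$. By the same lemma, the coefficient
of $e_X$ in $\omega\omega_j$ is $\eps(X)\sum_{Y\le-X_j}\eps(Y)$. This proves
\eqref{eq:far}.

Now take $Y=R_j$ in the lemma and keep only the covectors that vanish at
$j$. Multiplying on the right by $e_R$ gives
\[
 \omega_je_R=\sum_{Z\ge-R_j,\;Z(j)=0}\eps(Z)e_{Z\circ R}.
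\]
Here $(Z\circ R)_j\ge Z$ and $(-R_j)\circ R=R^{E\setminus F}$, which proves
\eqref{eq:tri1}. Finally, the lemma gives $\omega e_P=(-1)^{r+1}e_{-P}$ for
each tope $P$. Hence \eqref{eq:tri2} follows from \eqref{eq:tri1}.
\end{proof}

\subsection{Local inverses}
For $X\in\Sigma$ let $\cF_X=\{P\in\cF\mid P\ge X\}$. Let $U_X$ be the
$\cF\times\cF$-matrix that equals $(V^{\cF_X})^{-1}$ on $\cF_X\times\cF_X$
and is zero elsewhere. In particular, $U_X=0$ if $X(0)=-$. Chambers in
$\cF_X$ agree outside $z(X)$, so $U_X$ does not involve $b_i$ when
$X(i)\ne0$. Extend $e_X\mapsto U_X$ linearly to a map $a\mapsto U(a)$ on
$\mathbb Z\Sigma$.

The next lemma is a matrix form of the gate property of composition.

\begin{lemma}\label{lem:gate}
For $a\in\mathbb Z\Sigma$ and $P,R\in\cF$, the $(P,R)$-entry of $U(a)V$ is
$V(P,R)$ times the coefficient of $e_P$ in $ae_R$.
\end{lemma}
\begin{proof}
By linearity let $a=e_X$. Both quantities vanish if $P\notin\cF_X$, so
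suppose that $P\in\cF_X$. Then $X(0)\ne-$, and hence $X\circ R\in\cF_X$.
For $Q\in\cF_X$, splitting $\Sep(Q,R)$ into its parts inside and outside
$z(X)$ gives
\[
 V(Q,R)=V(Q,X\circ R)\,V(X\circ R,R).
\]
Multiply by $U_X(P,Q)$ and sum over $Q\in\cF_X$. The result is
$\delta_{P,X\circ R}\,V(P,R)$.
\end{proof}

\subsection{Counting topes}
The exponents $w_F$ arise from the following count.

\begin{lemma}\label{lem:count}
Let $F$ be a flat, $j\in F$ and $k\in E\setminus F$. The set of topes
\[
 \cT_F(j,k)=\{R\mid z(R_j)=F,\ (R_j)_k=\zero\}
\]
is stable under $R\mapsto R^F$ and $R\mapsto R^{E\setminus F}$. It contains
exactly $2w_F$ feasible topes.
\end{lemma}
\begin{proof}
Let $G$ be a covector with $z(G)=F$, that is, a tope of $\M/F$. Restriction
to $F$ identifies the poset of covectors above $G$ with that of all
covectors of $\M|F$; it is onto because $(G\circ Y)|_F=Y|_F$. A tope $R\ge G$
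has $R_j\ge G$, with equality if and only if $(R|_F)_j=\zero$.

Thus $R\mapsto(R_j,R|_F)$ is a bijection from $\cT_F(j,k)$ to the pairs
$(G,T)$ of topes of $\M/F$ and $\M|F$ with $G_k=\zero$ and $T_j=\zero$. By
Theorem~\ref{thm:count} there are $4w_F$ such pairs. The two sign reversals
correspond to negating $T$ and $G$, respectively. Their composite
$R\mapsto-R$ exchanges feasible and infeasible topes.
\end{proof}

\section{Proof of Lam's determinant formula}\label{sec:proof}

Fix $i\in E_0$, and let $\K_i\subset\K$ be the field of rational functions
that do not involve $b_i$. Put
\[
 \cG=\{P\in\cF\mid\text{no nonzero }X\le P\text{ has }X(0)=X(i)=0\}.
\]
This set contains $\cB$, and we write $\cG=\cB\sqcup\cI$. Using
\eqref{eq:far}, define
\begin{align*}
 C&=U(1-\omega\omega_i)=\sum_{X\ne\zero,\;X_i=\zero}(-1)^{\dim X}U_X,
   &\Phi&=CV,\\
 D&=U(1-\omega_0)=\sum_{X\ne\zero,\;X(0)=0}(-1)^{\dim X}U_X,
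   &\Theta&=DV.
\end{align*}

\begin{lemma}\label{lem:blocks}
These matrices have the following properties.
\begin{enumerate}
\item[(a)] The entries of $C$ and $D^{\cG}$ lie in $\K_i$.
\item[(b)] The rows and columns of $D$ indexed by $\cB$ are zero.
\item[(c)] $\Phi(P,R)=\Theta(P,R)=0$ for $P\in\cG$ and
$R\in\cF\setminus\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $X$ in the sum for $C$ has $X(i)\ne0$. A term of $D$ contributes to
row or column $P$ only if $\zero\ne X\le P$ and $X(0)=0$. This is impossible
for $P\in\cB$, and it forces $X(i)\ne0$ for $P\in\cG$. We obtain (a) and (b).

For (c), choose a nonzero $Y\le R$ with $Y(0)=Y(i)=0$. Then $Y\le R_i$ and
$Y\le R_0$. By \eqref{eq:tri1} and \eqref{eq:tri2}, every tope occurring in
$(1-\omega\omega_i)e_R$ or $(1-\omega_0)e_R$ lies above $Y$ or $-Y$. No such
tope belongs to $\cG$, so Lemma~\ref{lem:gate} gives the claim.
\end{proof}

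\begin{proposition}\label{prop:dets}
We have
\[
 \det\Phi^{\cG}=\prod_{\substack{F\in\cL\\ i\in F,\ 0\notin F}}
     (1-b_F^2)^{w_F},\qquad
 \det\Theta^{\cI}=\prod_{\substack{F\in\cL\\ 0\in F,\ i\notin F}}
     (1-b_{E\setminus F}^2)^{w_F}.
\]
\end{proposition}
\begin{proof}
Let $R\in\cG$ and $F=z(R_i)$. By Lemma~\ref{lem:gate} and \eqref{eq:tri2},
column $R$ of $\Phi$ has the entry $1$ in row $R$ and, if $R^F$ is feasible,
the entry $\pm b_F$ in row $R^F$. The sign depends only on $F$. All its
other nonzero entries lie in rows $P$ with $\dim P_i>\dim R_i$.

If $R_i=\zero$, then $R^F=-R$ is infeasible. Otherwise $0\notin F$, because
$R\in\cG$. The chambers of $\cG$ with this flat $F$ are the feasible topes
in $\cT_F(i,0)$. By Lemma~\ref{lem:count} they form $w_F$ pairs
$\{R,R^F\}$. Order $\cG$ by $\dim R_i$, keeping each pair together. Then
$\Phi^{\cG}$ is block triangular. It has a diagonal block $(1)$ for each $R$
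with $R_i=\zero$, and a diagonal block
\[
 \begin{pmatrix}1&\pm b_F\\ \pm b_F&1\end{pmatrix}
\]
of determinant $1-b_F^2$ for each pair. This gives the first formula.

Now let $R\in\cI$ and $F=z(R_0)$. Here $R_0\ne\zero$, so $i\notin F$. The
chambers of $\cI$ with this flat are the feasible topes in $\cT_F(0,i)$, and
they form $w_F$ pairs $\{R,R^{E\setminus F}\}$. By Lemma~\ref{lem:gate} and
\eqref{eq:tri1}, ordering $\cI$ by $\dim R_0$ makes $\Theta^{\cI}$ block
triangular. Each pair gives a block as above with $b_{E\setminus F}$ in
place of $b_F$, and the second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Gamma=(V^{-1})^{\cG}$. Its determinant is nonzero, since it equals $1$
at $b=0$. By Lemma~\ref{lem:blocks}(c), the equations $\Phi V^{-1}=C$ and
$\Theta V^{-1}=D$ restrict to
\[
 \Phi^{\cG}\,\Gamma=C^{\cG},\qquad \Theta^{\cG}\,\Gamma=D^{\cG}.
\]
In the second equation, replace the rows of $\Theta^{\cG}$ indexed by $\cB$
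with those of the identity matrix. By Lemma~\ref{lem:blocks}(b), the result
has the following form with respect to $\cG=\cB\sqcup\cI$:
\[
 \begin{pmatrix}\mathrm{Id}&0\\ \ast&\Theta^{\cI}\end{pmatrix}\Gamma
 =\begin{pmatrix}(V^{-1})^{\cB}&\ast\\ 0&D^{\cI}\end{pmatrix}.
\]
The left side is invertible by Proposition~\ref{prop:dets}, so
$\det D^{\cI}\ne0$. Taking determinants and eliminating $\det\Gamma$, we get
\begin{equation}\label{eq:ratio}
 \det\bigl((V^{-1})^{\cB}\bigr)
 =\frac{\det\Theta^{\cI}}{\det\Phi^{\cG}}\cdot
  \frac{\det C^{\cG}}{\det D^{\cI}}.
\end{equation}
By Proposition~\ref{prop:dets}, the first fraction consists of exactly those
factors on the right of \eqref{eq:main} that contain $b_i$. By
Lemma~\ref{lem:blocks}(a), the second fraction lies in $\K_i$. Hence the
quotient of the two sides of \eqref{eq:main} lies in $\K_i$. As $i\in E_0$
was arbitrary, this quotient is a constant. Both sides equal $1$ at $b=0$,
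so the constant is $1$.
\end{proof}

\begin{example}\label{ex:line}
Take two points $H_1<H_2$ on a line, list the chambers from left to right,
and let $i=1$. Then $\cG=\cF$, and $\cI$ consists of the two rays. We find
$D=\operatorname{diag}(1,0,1)$ and
\[
 C=\begin{pmatrix}1&0&0\\0&1&b_2\\0&b_2&1\end{pmatrix}^{-1},\quad
 \Phi=\begin{pmatrix}1&b_1&b_1b_2\\b_1&1&0\\0&0&1\end{pmatrix},\quad
 \Theta^{\cI}=\begin{pmatrix}1&b_1b_2\\b_1b_2&1\end{pmatrix}.
\]
Equation~\eqref{eq:ratio} reads
\[
 \det\bigl((V^{-1})^{\cB}\bigr)
 =\frac{1-b_1^2b_2^2}{1-b_1^2}\cdot\frac1{1-b_2^2}.
\]
\end{example}

\begin{remark}
Every tope in $\omega\omega_ie_R$ differs from $R$ at $i$, so $\Phi$ becomes
the identity at $b_i=0$. Therefore $C=(V|_{b_i=0})^{-1}$, and
$V=V|_{b_i=0}\,\Phi$ is the factorization step of \cite{DH,HW} mentioned in
Remark~\ref{rem:credit}.
\end{remark}

\section{The inverse Varchenko matrix and the $q$-intersection
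determinant}\label{sec:q}

As in \cite{EM2}, we call $(\M,0)$ \emph{normal crossing} if $z(X)$ is
independent for each feasible $X$. Equivalently, every flat avoiding $0$ is
independent.

\subsection{The inverse matrix}
\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Since $U_X=0$ when $X(0)=-$, equation \eqref{eq:far} shows that the sum in
the theorem is $U(1-\omega\omega_0)$. For $R\in\cF$, the topes occurring in
$\omega\omega_0e_R$ have the form $-(X\circ R)$ with $X(0)=0$. They are all
infeasible, so $U(1-\omega\omega_0)V=\mathrm{Id}$ by Lemma~\ref{lem:gate}.

Suppose that $(\M,0)$ is normal crossing and $X$ is feasible. Then $z(X)$ is
independent of size $r-\dim X$, and all sign choices on $z(X)$ occur in
$\cF_X$. Thus $V_q^{\cF_X}$ is a tensor power of
$\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)$. After setting
every $b_j=q$, we have
\[
 U_X(P,Q)=(-q)^{d(P,Q)}(1-q^2)^{\dim X-r},\qquad P,Q\in\cF_X.
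\]
The alternating sum over the bounded faces $X\le P,Q$ is
$(1-q^2)^{-r}W_q(P,Q)$.
\end{proof}

\subsection{The determinant of $S_q$}
We specialize \eqref{eq:main} as in \cite[Section 7]{EM2}. To determine the
power of $1-q^2$, we use that $S_1=S_q|_{q=1}$ is nonsingular. This fact,
and the description of $S_1$ as a Gram matrix, are in
\cite[Section 2]{EM1}. Here is a direct argument.

\begin{lemma}\label{lem:positive}
If $(\M,0)$ is normal crossing, then $S_1$ is positive definite.
\end{lemma}
\begin{proof}
Let $\sgn P=\prod_jP(j)\in\{\pm1\}$. For $c\in\R^{\cB}$ and feasible $X$,
put
\[
 s(X)=\sum_{P\in\cB,\;P\ge X}c_P\sgn P.
\]
Since $(-1)^{d(P,Q)}=\sgn P\,\sgn Q$, the number $c^{\mathsf T}S_1c$ is the
sum of $s(X)^2$ over the feasible $X$ of dimension $0$. Suppose it vanishes.
We show that $s(X)=0$ for all feasible $X$ by induction on $\dim X$. For
$\dim X=r$ this gives $c=0$.

Let $\dim X\ge1$ and $F=z(X)$. Suppose that distinct feasible topes $X',X''$
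of $\M/F$ share a feasible facet $Y$. Normal crossing gives
$|z(Y)\setminus F|=1$, so a tope above $Y$ lies above exactly one of
$X',X''$. Hence $s(X')+s(X'')=s(Y)=0$. Any two feasible topes of $\M/F$ are
joined by a sequence of such steps \cite[Section 4.2]{OM}, so $|s|$ is
constant on them. As $\rk(F\cup\{0\})\le r$, some covector $Z\ne\zero$
vanishes on $F\cup\{0\}$. Then $Z\circ X$ is a feasible tope of $\M/F$ lying
below no bounded chamber. Therefore $|s(X)|=|s(Z\circ X)|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sq}]
A flat $F$ avoiding $0$ is independent, so $\beta(M^F)=0$ unless $|F|=1$.
The denominator of \eqref{eq:main} thus specializes to a power of $1-q^2$.
The flats in $\cL_0$ are the sets $K\cup\{0\}$ with $K$ a flat of $M_0$. By
Theorems~\ref{thm:main} and~\ref{thm:inverse}, there is an integer $m$ with
\[
 \det S_q=(1-q^2)^m\prod_{K\ne E_0}
 \left(\frac{1-q^{2|E_0\setminus K|}}{1-q^2}\right)^{w_{K\cup\{0\}}}.
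\]
The product is a polynomial that does not vanish at $q=1$. By
Lemma~\ref{lem:positive} the same is true of $\det S_q$, so $m=0$.

It remains to compute $w_F$ for $F=K\cup\{0\}$. We have $M_F=M_0/K$. For
$A\subseteq E_0$, normal crossing implies that $0\notin\cl A$ if and only if
$A$ is independent in $M_0$. Pairing $A$ with $A\cup\{0\}$ in the defining
sum for the beta invariant gives
\[
 \beta(M^F)=(-1)^{\rk F}\sum_{A\subseteq F}(-1)^{|A|}\rk A
 =\sum_{\substack{A\subseteq K\\ A\text{ independent in }M_0}}
   (-1)^{\rk F-1-|A|}.
\]
The last sum is the Tutte polynomial of $M_0|K$ at $(0,1)$, which is
$\mu^+((M_0|K)^*)$. It vanishes when $M_0|K$ has a coloop, so only cyclic
flats contribute.
\end{proof}

\end{document}
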